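\documentclass[11pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\newcommand{\pr}{\mathbf{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}

\begin{document}

\title{Sidorenko's inequality and counting in locally dense graphs for a minor-closed family}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Call a graph thin if it has as a minor neither $K_4$ nor the triangle with all three edges doubled. For example, a graph is thin if some vertex meets all of its cycles, and every subdivision of a thin graph is thin. We prove three counting results. First, every thin bipartite graph has Sidorenko's property, and is forcing unless it is a forest. Second, every thin graph satisfies the conjecture of Kohayakawa, Nagle, R\"odl and Schacht on locally dense graphs. This extends Reiher's theorem on odd cycles and a recent theorem of R.~Li on generalized theta graphs. Third, both counting inequalities hold for a wide range of non-uniform edge replacements in any graph with Sidorenko's property. All three results come from one entropy inequality for the endpoints of a random walk.
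\end{abstract}

\section{Introduction}

A \emph{homomorphism} from a graph $H$ to a graph $G$ is a map $V(H)\to V(G)$ that sends edges to edges. We write $t(H,G)$ for the proportion of all maps $V(H)\to V(G)$ that are homomorphisms, and $v(H)$ and $e(H)$ for the numbers of vertices and edges of $H$. The graph $H$ has \emph{Sidorenko's property} if
\begin{equation}\label{eq:sido}
t(H,G)\ge t(K_2,G)^{e(H)}
\end{equation}
for every $G$. It is \emph{forcing} if near-equality occurs only for quasirandom graphs: whenever $0<p<1$ and $G$ runs through a sequence of graphs with $n\to\infty$ vertices, $t(K_2,G)\to p$ and $t(H,G)\to p^{e(H)}$, we have $e(G[S])=p|S|^2/2+o(n^2)$ uniformly over $S\subseteq V(G)$.

Sidorenko~\cite{Sid} conjectured that \eqref{eq:sido} holds for all bipartite $H$, and the forcing conjecture (see~\cite{CFS}) asserted that all bipartite graphs with a cycle are forcing. A counterexample to both was recently announced by OpenAI~\cite{OAI}, so the question is now which graphs have these properties.

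The counterpart of \eqref{eq:sido} for non-bipartite $H$ needs a hypothesis on $G$. Say that $G$ is \emph{$(\rho,d)$-dense} if $e(G[U])\ge d|U|^2/2$ whenever $|U|\ge\rho\, v(G)$. The graph $H$ has the \emph{KNRS property} if for all $d,\eta>0$ there is $\rho>0$ such that every $(\rho,d)$-dense graph $G$ satisfies
\[
t(H,G)\ge d^{e(H)}-\eta .
\]
Kohayakawa, Nagle, R\"odl and Schacht~\cite{KNRS} conjectured that every graph has this property. Conlon, Kim, Lee and Lee~\cite{CKLL} proved that if $H$ has it, then subdividing each edge of $H$ once gives a graph with Sidorenko's property. They asked for the same conclusion for every $H$.

Most known sufficient conditions for these properties ask for symmetry. For instance, the strong tree decompositions of~\cite{CKLL} require certain subtrees to be isomorphic, and such a condition is easily destroyed by subdividing edges unevenly. Our condition is unaffected by subdivision. The \emph{fat triangle} is the multigraph with three vertices and two edges between each pair. A graph or multigraph is \emph{thin} if neither $K_4$ nor the fat triangle is a minor of it, where parallel edges are kept when contracting.

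Every graph with a vertex meeting all its cycles is thin, because that property passes to minors and fails for both excluded graphs. So is every connected graph $H$ with $e(H)\le v(H)+1$. Since the fat triangle is the plane dual of $K_{2,3}$, the plane dual of any outerplanar multigraph is thin, a ladder being one example. Subdividing edges in any way keeps a graph thin.

\begin{thm}\label{thm:sido}
Every thin bipartite graph has Sidorenko's property. If it contains a cycle, then it is forcing.
\end{thm}

Our second and main theorem removes the restriction to bipartite graphs when $G$ is locally dense.

\begin{thm}\label{thm:knrs}
Every thin graph has the KNRS property.
\end{thm}

The third theorem uses the building blocks of thin graphs as replacements for edges. A \emph{two-terminal graph} is a connected graph $\Gamma$ with two distinct marked vertices $s$ and $t$, and its \emph{length} is the distance between them. An \emph{extension} adds a new vertex adjacent only to one terminal, and the new vertex takes over as that terminal. The \emph{parallel composition} of two two-terminal graphs identifies their first terminals and identifies their second terminals; we use it only when no double edge results. The graphs that these operations generate from a single edge are called \emph{extension-parallel}, a name from the theory of congestion games~\cite{HL}.

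\begin{thm}\label{thm:replace}
Let $F$ have Sidorenko's property and let $\ell\ge1$. Form $H$ by replacing each edge $e$ of $F$ with an extension-parallel graph $\Gamma_e$ of length $\ell$, whose terminals are identified with the ends of $e$. Then $H$ has the KNRS property. If every $\Gamma_e$ is bipartite, then $H$ has Sidorenko's property.
\end{thm}

The graphs $\Gamma_e$ may all be different. For example, each edge $e$ may be replaced by its own $K_{2,t_e}$. Mixed replacements were treated in~\cite{CKLL} for complete graphs and some other edge-transitive graphs, and by Im, Li and Liu~\cite{ILL} for arbitrary graphs under numerical conditions on the paths used.

Several cases of Theorem~\ref{thm:knrs} were known. Reiher~\cite{Reiher} proved it for odd cycles, J.~Lee~\cite{JLee} for unicyclic graphs and cycles with a chord, and Im, Li and Liu~\cite{ILL} for cycles glued at a common vertex. A \emph{generalized theta graph} is a union of internally disjoint paths with common ends. Brada\v{c}, Sudakov and Wigderson~\cite{BSW} handled these when $G$ is nearly regular. The closest earlier work is by R.~Li~\cite{RLi}, who removed the regularity assumption and also treated, among other graphs, those whose blocks are cycles or cliques. Our use of vertex weights to glue blocks follows her paper. In a different direction, H.~Lee~\cite{HLee} proved that cographs have the KNRS property.

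Our proof belongs to the entropy approach of Li and Szegedy~\cite{LS}, Szegedy~\cite{Sz1} and Conlon, Kim, Lee and Lee~\cite{CKLL}. We have not determined how many thin bipartite graphs lie in the large recursively defined class of~\cite{Sz1}. The idea here is to follow only the two terminals, and to keep them distributed as the ends of a random walk whose length is allowed to vary. Crossing an edge of $H$ makes this walk one step longer or shorter. In a locally dense graph there is a third move, which leaves the length unchanged, and this move accounts for all the odd cycles.

These results fall short of a characterization of either property. They answer the subdivision question of~\cite{CKLL} for thin graphs only, and we do not prove that the excluded minors are necessary. In particular, our argument does not decide the following.

\begin{prob}
Does every bipartite subdivision of the fat triangle have Sidorenko's property?
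\end{prob}

\section{Thin graphs}\label{sec:thin}

We first describe the blocks of a thin graph. We then prove a counting inequality for these blocks and deduce Theorem~\ref{thm:sido}.

All random variables below take finitely many values, and logarithms are natural, with $\log0=-\infty$. We write $\HH(Y)$ for the entropy of $Y$ and
\[
I(Y;Z)=\HH(Y)+\HH(Z)-\HH(Y,Z)\ge0
\]
for mutual information. We use the chain rule $I(Y;Z,Z')=I(Y;Z')+I(Y;Z\mid Z')$ and the following standard form of Jensen's inequality.

\begin{lem}\label{lem:jensen}
If $Y$ has distribution $\pi$ and $\phi$ is a non-negative function, then
\[
\E\log\sum_y\pi(y)\phi(y,Z)\ge\E\log\phi(Y,Z)-I(Y;Z).
\]
\end{lem}

\begin{proof}
Let $\pi_z$ be the distribution of $Y$ given $Z=z$. Then $\sum_y\pi(y)\phi(y,z)$ is at least the $\pi_z$-average of $\phi(y,z)\pi(y)/\pi_z(y)$. Take logarithms, use concavity and average over $z$.
\end{proof}

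\subsection{The structure of the blocks}

Call a two-terminal graph $\Gamma$ \emph{proper} if each of its edges lies on an $s$--$t$ path. The \emph{pieces} of $\Gamma$ are the edge $st$, if it is present, and, for each component $C$ of $\Gamma-\{s,t\}$, the graph formed by the edges meeting $C$. Each $s$--$t$ path lies in a single piece, so a proper graph is the parallel composition of its pieces, and these are again proper. Let $\Gamma^{+}$ be the multigraph obtained by adding two new edges between $s$ and $t$.

\begin{lem}\label{lem:proper}
If $\Gamma$ is proper and $\Gamma^+$ is thin, then $\Gamma$ is extension-parallel.
\end{lem}

\begin{proof}
We use induction on $e(\Gamma)$, the case of one edge being trivial. If $\Gamma$ has more than one piece, apply induction to each piece. We may therefore assume that $s$ and $t$ are non-adjacent and that $\Gamma-\{s,t\}$ is connected.

Suppose that $\Gamma$ has two internally disjoint $s$--$t$ paths. Together with a shortest path between their interiors in $\Gamma-\{s,t\}$ and one of the new edges, they form a subdivision of $K_4$ in $\Gamma^+$, which is impossible. By Menger's theorem, some vertex separates $s$ from $t$. As $\Gamma$ is proper, its blocks form a chain $B_1,\dots,B_m$ with $m\ge2$, where $B_i$ contains $c_{i-1}$ and $c_i$, the vertices $c_1,\dots,c_{m-1}$ are the cut vertices, $c_0=s$ and $c_m=t$.

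If $B_1$ and $B_m$ are both $2$-connected, then there are two internally disjoint $s$--$c_1$ paths in $B_1$ and two internally disjoint $c_{m-1}$--$t$ paths in $B_m$. Contract each of these to an edge and contract the intermediate blocks to a vertex. With the two new edges, this gives a fat triangle. So we may assume that $B_1$ is the single edge $sc_1$. Then $\Gamma$ is an extension of the proper graph $\Gamma'=\Gamma-s$ with terminals $c_1$ and $t$. Contracting $sc_1$ in $\Gamma^+$ gives $(\Gamma')^+$, so induction applies to $\Gamma'$.
\end{proof}

\begin{prop}\label{prop:structure}
Every $2$-connected thin graph is the parallel composition of two extension-parallel graphs.
\end{prop}

\begin{proof}
This is clear for a cycle. Any other $2$-connected graph $H$ has vertices $s$ and $t$ joined by three internally disjoint paths. With these terminals $H$ is proper, by $2$-connectivity.

If two of the three paths lie in the same piece, take a shortest path in $H-\{s,t\}$ that joins the interiors of some two of them. It avoids the remaining one, so $H$ contains a subdivision of $K_4$. Hence a thin $H$ has at least three pieces. For each piece $\Gamma$, contracting $s$--$t$ paths in two other pieces to edges shows that $\Gamma^+$ is a minor of $H$. By Lemma~\ref{lem:proper}, every piece is extension-parallel, and we split the pieces into two non-empty groups.
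\end{proof}

\subsection{Random walks and two-terminal graphs}

Fix a finite set $X$, a symmetric function $W:X\times X\to[0,\infty)$, a probability distribution $\pi$ that is positive everywhere on $X$, and a real number $c$. We write $\E_\pi$ for the average of a function on $X$ with respect to $\pi$.

\begin{dfn}
A distribution $\nu$ on $X$ is \emph{admissible} if there is a random pair $(Y,Y')$, with the same distribution as $(Y',Y)$, such that $Y$ has distribution $\nu$ and
\[
\E\log W(Y,Y')-I(Y;Y')\ge c .
\]
We call such a pair a \emph{step} for $\nu$.
\end{dfn}

We will work under one of two hypotheses, the second of which implies the first:
\begin{enumerate}[(A)]
\item $\pi$ is admissible;
\item every distribution on $X$ is admissible.
\end{enumerate}
Fix a step for $\pi$, and let $(Z_i)_{i\in\mathbb Z}$ be the stationary Markov chain in which each $(Z_i,Z_{i+1})$ is distributed as this step. The chain is reversible. Put $I_k=I(Z_0;Z_k)$. The sequence $I_k$ is non-increasing, by the data processing inequality, and
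\begin{equation}\label{eq:step}
\E\log W(Z_0,Z_1)-c\ge I_1 .
\end{equation}

Let $H$ be a graph with a weight function $f_v:X\to(0,\infty)$ at each vertex $v$. Taking the $x_v$ independent with distribution $\pi$, define
\[
T(H,f)=\E\Big[\prod_{uv\in E(H)}W(x_u,x_v)\prod_{v\in V(H)}f_v(x_v)\Big].
\]
Our goal is the inequality
\begin{equation}\label{eq:goal}
\log T(H,f)\ge c\,e(H)+\sum_{v\in V(H)}\E_\pi\log f_v\qquad\text{for all weights }f.
\end{equation}
For a weighted two-terminal graph $\Gamma$, let
\[
K_\Gamma(x,y)=\E\Big[\prod_{uv\in E(\Gamma)}W(x_u,x_v)\prod_{v\ne s,t}f_v(x_v)\ \Big|\ x_s=x,\ x_t=y\Big].
\]
The \emph{surplus} of $\Gamma$ at distance $k$ is
\[
\sigma_k(\Gamma)=\E\log K_\Gamma(Z_0,Z_k)-c\,e(\Gamma)-\sum_{v\ne s,t}\E_\pi\log f_v .
\]
By reversibility, it is unchanged when the terminals are swapped. The next proposition is the heart of the paper.

\begin{prop}\label{prop:surplus}
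Let $\Gamma$ be an extension-parallel graph of length $\ell$, with any weights, and let $0\le k\le\ell$. Under hypothesis {\rm(B)},
\begin{enumerate}[(i)]
\item $\sigma_k(\Gamma)\ge I_{(\ell+k)/2}$ if $\ell+k$ is even, and
\item $\sigma_k(\Gamma)\ge0$ if $\ell+k$ is odd.
\end{enumerate}
If $\Gamma$ is bipartite, then (i) holds under hypothesis {\rm(A)} alone.
\end{prop}

\begin{proof}
We follow the construction of $\Gamma$. Suppose first that $\Gamma$ is an edge. The case $k=1$ is \eqref{eq:step}. For $k=0$, the admissibility of point masses gives $\log W(x,x)\ge c$ for every $x$, so $\sigma_0(\Gamma)\ge0$.

Suppose next that $\Gamma$ is the parallel composition of $\Gamma_1$ and $\Gamma_2$, of lengths $\ell=\ell_1\le\ell_2$. Then $K_\Gamma=K_{\Gamma_1}K_{\Gamma_2}$ pointwise, so
\begin{equation}\label{eq:parallel}
\sigma_k(\Gamma)=\sigma_k(\Gamma_1)+\sigma_k(\Gamma_2).
\end{equation}
By induction, the first term satisfies the required bound and the second is non-negative. If $\Gamma$ is bipartite, then $\ell_1$ and $\ell_2$ have the same parity, so (i) for $\Gamma$ uses only (i) for $\Gamma_1$ and $\Gamma_2$.

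Finally, suppose that $\Gamma$ is an extension of $\Gamma'$, which has length $\ell-1$. By symmetry, we may assume that the new terminal is $s$. If $w$ is its neighbor, then
\[
K_\Gamma(x,y)=\sum_z\pi(z)\,W(x,z)f_w(z)K_{\Gamma'}(z,y).
\]
Let $Y$ be any random element of $X$, defined jointly with $(Z_0,Z_k)$, such that $(Y,Z_k)$ is distributed as $(Z_0,Z_j)$ for some $j\ge0$. Lemma~\ref{lem:jensen} with $Z=(Z_0,Z_k)$ gives
\begin{equation}\label{eq:move}
\sigma_k(\Gamma)\ge\sigma_j(\Gamma')+\E\log W(Z_0,Y)-c-I(Y;Z_0,Z_k).
\end{equation}
We choose $Y$ according to the value of $k$.

\medskip\noindent
{\bf Case 1: $k=\ell$.} We shorten the walk, taking $Y=Z_1$ and $j=k-1$. Write $h=\HH(Z_0)$. The Markov property gives $\HH(Z_0,Z_1,Z_k)=3h-I_1-I_{k-1}$, while $\HH(Z_0,Z_k)=2h-I_k$. Hence
\[
I(Y;Z_0,Z_k)=I_1+I_{k-1}-I_k .
\]
By (i) for $\Gamma'$, we have $\sigma_{k-1}(\Gamma')\ge I_{k-1}$. So \eqref{eq:step} and \eqref{eq:move} give
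\[
\sigma_k(\Gamma)\ge I_{k-1}+I_1-(I_1+I_{k-1}-I_k)=I_k .
\]

\medskip\noindent
{\bf Case 2: $k\le\ell-2$.} We lengthen the walk, taking $Y=Z_{-1}$ and $j=k+1\le\ell-1$. The Markov property gives $I(Y;Z_0,Z_k)=I_1$, so \eqref{eq:step} and \eqref{eq:move} give
\[
\sigma_k(\Gamma)\ge\sigma_{k+1}(\Gamma').
\]
Since $(\ell-1)+(k+1)=\ell+k$, each of (i) and (ii) follows from the same statement for $\Gamma'$.

\medskip\noindent
{\bf Case 3: $k=\ell-1$.} This case arises only in (ii), so we may use (B). We keep the length of the walk. Let $\nu_y$ be the distribution of $Z_0$ given $Z_k=y$. Define $Y$ so that, given $Z_k=y$, the pair $(Z_0,Y)$ is a step for $\nu_y$. Then $Y$ also has conditional distribution $\nu_y$, so we may take $j=k$. Averaging the defining inequality of a step over $y$ gives
\[
\E\log W(Z_0,Y)-c\ge I(Y;Z_0\mid Z_k),
\]
and the chain rule gives $I(Y;Z_0,Z_k)=I_k+I(Y;Z_0\mid Z_k)$. Hence \eqref{eq:move} yields $\sigma_k(\Gamma)\ge\sigma_k(\Gamma')-I_k$. As $\Gamma'$ has length $k$, this is non-negative by (i).
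\end{proof}

\subsection{Counting thin graphs}

To pass from blocks to whole graphs, we use the following entropy version of the gluing theorem in~\cite{RLi}. Say that $H$ has \emph{margin} $a$ if \eqref{eq:goal} holds with $a$ added to its right-hand side.

\begin{lem}\label{lem:glue}
If $H_1$ and $H_2$ share at most one vertex and have margins $a_1$ and $a_2$, then $H_1\cup H_2$ has margin $a_1+a_2$.
\end{lem}

\begin{proof}
If the graphs are disjoint, then $T$ is multiplicative. Otherwise, let $w$ be the common vertex. Let $g(x)$ be the expectation of the product defining $T(H_2,f)$, with the factor $f_w$ left out, conditioned on $x_w=x$. If we give $w$ the weight $1/(g+\varepsilon)$ in $H_2$, the resulting value of $T$ is at most $1$. Therefore
\[
\E_\pi\log(g+\varepsilon)\ge a_2+c\,e(H_2)+\sum_{v\in V(H_2)\setminus\{w\}}\E_\pi\log f_v
\]
for all $\varepsilon>0$. Letting $\varepsilon\to0$ shows that $g$ is positive and that the same bound holds for $\E_\pi\log g$. Now apply the hypothesis on $H_1$ with the weight $f_wg$ at $w$.
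\end{proof}

\begin{prop}\label{prop:count}
Let $H$ be thin.
\begin{enumerate}[(i)]
\item Under {\rm(B)}, inequality \eqref{eq:goal} holds.
\item If $H$ is bipartite, then \eqref{eq:goal} holds under {\rm(A)}. If $H$ also contains a cycle, then it has margin $I_{2v(H)}$.
\end{enumerate}
\end{prop}

\begin{proof}
A single vertex has margin $0$, by Jensen's inequality. By Proposition~\ref{prop:structure}, every other block $B$ of $H$ is extension-parallel, say of length $\ell$. We have
\[
T(B,f)=\sum_{x,y}\pi(x)\pi(y)f_s(x)f_t(y)K_B(x,y).
\]
Apply Jensen's inequality to the sum over $y$, and then Lemma~\ref{lem:jensen} with $(Y,Z)=(Z_0,Z_\ell)$ to the sum over $x$. This gives
\[
\log T(B,f)\ge c\,e(B)+\sum_{v\in V(B)}\E_\pi\log f_v+\sigma_\ell(B)-I_\ell .
\]
In both parts of the statement, Proposition~\ref{prop:surplus}(i) gives $\sigma_\ell(B)\ge I_\ell$, so $B$ has margin $0$.

If $B$ is bipartite and $2$-connected, we may take it to be the parallel composition of extension-parallel graphs of lengths $\ell\le\ell'$. By \eqref{eq:parallel} and Proposition~\ref{prop:surplus}(i),
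\[
\sigma_\ell(B)-I_\ell\ge I_{(\ell+\ell')/2}\ge I_{2v(H)} .
\]
Adding the blocks one at a time with Lemma~\ref{lem:glue} completes the proof.
\end{proof}

For Sidorenko's property, we take the chain to be the simple random walk on $G$.

\bigskip\noindent
{\bf Proof of Theorem~\ref{thm:sido}.}
We may assume that $H$ has no isolated vertices and that $G$ has $n$ vertices and density $p=t(K_2,G)>0$. Let $X$ be the set of non-isolated vertices of $G$, let $W$ be the adjacency matrix, and let $(Z_0,Z_1)$ be a uniformly random ordered edge, with marginal $\pi$. Put
\[
D=\log n-\HH(Z_0)\ge0 .
\]
Then $I_1=2\HH(Z_0)-\log(pn^2)=-\log p-2D$. Since $W(Z_0,Z_1)=1$, hypothesis (A) holds with $c=\log p+2D$.

Give every vertex the weight $f_v(x)=1/(n\pi(x))$. Then $T(H,f)=t(H,G)$ and $\E_\pi\log f_v=-D$. So \eqref{eq:goal}, which holds by Proposition~\ref{prop:count}(ii), reads
\begin{equation}\label{eq:final}
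\log t(H,G)\ge e(H)\log p+\big(2e(H)-v(H)\big)D .
\end{equation}
As $2e(H)\ge v(H)$, this proves Sidorenko's property.

Now suppose that $H$ contains a cycle, and let $r=2v(H)$. Then $2e(H)>v(H)$, and we may add $I_r$ to the right-hand side of \eqref{eq:final}. Along a sequence of graphs as in the definition of forcing, it follows that $D\to0$ and $I_r\to0$. Here $D$ is the relative entropy of $\pi$ with respect to the uniform distribution on $V(G)$, and $I_r$ is that of $(Z_0,Z_r)$ with respect to $\pi\times\pi$. Pinsker's inequality therefore gives, uniformly over $S\subseteq V(G)$,
\[
\pi(S)=|S|/n+o(1)\qquad\text{and}\qquad\pr[Z_0,Z_r\in S]=\pi(S)^2+o(1).
\]

Let $P$ be the transition operator of the walk, which is self-adjoint on $L^2(\pi)$, and put $g=\mathbf 1_S-\pi(S)$. Then $\langle g,P^kg\rangle=\pr[Z_0,Z_k\in S]-\pi(S)^2$ for each $k$. Since $\|g\|_2\le1$ and $r$ is even, expanding $g$ in eigenvectors and applying H\"older's inequality gives
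\[
|\langle g,Pg\rangle|^r\le\langle g,P^rg\rangle=o(1).
\]
Hence $2e(G[S])=pn^2\,\pr[Z_0,Z_1\in S]=p|S|^2+o(n^2)$, and $H$ is forcing.
\qed

\section{Locally dense graphs}\label{sec:dense}

To prove Theorem~\ref{thm:knrs}, we show that local density implies hypothesis (B). For $d>0$, call a symmetric function $W:X\times X\to[0,\infty)$ \emph{$d$-dense} if
\begin{equation}\label{eq:dense}
\sum_{x,y}g(x)W(x,y)g(y)\ge d\Big(\sum_xg(x)\Big)^2\qquad\text{for all }g:X\to[0,\infty).
\end{equation}
The proof of the next lemma is the usual variational argument for scaling a symmetric matrix to have prescribed row sums.

\begin{lem}\label{lem:scaling}
If $W$ is $d$-dense, then {\rm(B)} holds with $c=\log d$.
\end{lem}

\begin{proof}
Let $\nu$ be a distribution on $X$. Restricting $W$ to its support, we may assume that $\nu$ is positive. On the hyperplane of functions $h:X\to\mathbb R$ with $\sum_x\nu(x)h(x)=0$, consider
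\[
\Phi(h)=\sum_{x,y}\nu(x)\nu(y)W(x,y)e^{h(x)+h(y)} .
\]
By \eqref{eq:dense}, $W(x,x)\ge d$, so $\Phi(h)\ge d\,\nu(x)^2e^{2h(x)}$ for every $x$. As $h$ tends to infinity within the hyperplane, so does $\max_xh(x)$. Hence $\Phi$ attains its minimum, say at $h$.

Let $(Y,Y')$ take the value $(x,y)$ with probability
\[
\nu(x)\nu(y)W(x,y)e^{h(x)+h(y)}/\Phi(h).
\]
This distribution is symmetric, and $\partial\log\Phi/\partial h(x)=2\pr[Y=x]$. At the minimum, the gradient is a multiple of $\nu$, so $Y$ has distribution $\nu$. Consequently
\[
I(Y;Y')=\E\log W(Y,Y')+2\E h(Y)-\log\Phi(h)=\E\log W(Y,Y')-\log\Phi(h).
\]
Finally, \eqref{eq:dense} and Jensen's inequality give $\Phi(h)\ge d\big(\sum_x\nu(x)e^{h(x)}\big)^2\ge d$. So $(Y,Y')$ is a step for $\nu$.
\end{proof}

A partition $V_1,\dots,V_m$ of $V(G)$ into non-empty sets defines a \emph{reduced graph} on $X=\{1,\dots,m\}$. In it, $\pi(i)=|V_i|/v(G)$, and $W(i,j)$ is the proportion of the pairs in $V_i\times V_j$ that are adjacent. We need the weak regularity lemma of Frieze and Kannan~\cite{FK}, combined with the counting lemma (see~\cite[Chapters 9 and 10]{Lov}).

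\begin{lem}\label{lem:reg}
For every graph $H$ and every $\eta>0$, there is $M$ with the following property. Every graph $G$ has a partition into at most $M$ non-empty parts, with sizes differing by at most one, whose reduced graph satisfies $|t(H,G)-T(H,1)|\le\eta$.
\end{lem}

The last ingredient is a version of Reiher's lemma~\cite{Reiher}.

\begin{lem}\label{lem:reiher}
If $G$ is $(\rho,d)$-dense and each $V_i$ has at least $\rho\,v(G)$ vertices, then the function $W$ of the reduced graph is $d$-dense.
\end{lem}

\begin{proof}
Let $g:X\to[0,\infty)$ be non-zero. By homogeneity, we may assume that $\max_ig(i)/|V_i|=1$. Form a random set $U$ by including each vertex of $V_i$ independently with probability $g(i)/|V_i|$. Then $U$ always contains a whole part, so
\[
\sum_{i,j}g(i)W(i,j)g(j)=\E\big[2e(G[U])\big]\ge d\,\E\big[|U|^2\big]\ge d\Big(\sum_ig(i)\Big)^2. \qedhere
\]
\end{proof}

\noindent
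{\bf Proof of Theorem~\ref{thm:knrs}.}
Given a thin graph $H$ and $d,\eta>0$, take $M$ from Lemma~\ref{lem:reg} and let $\rho=1/(2M)$. Let $G$ be $(\rho,d)$-dense. Every part of the partition given by Lemma~\ref{lem:reg} has at least $\rho\,v(G)$ vertices. By Lemmas~\ref{lem:reiher} and~\ref{lem:scaling}, the reduced graph satisfies (B) with $c=\log d$. Inequality \eqref{eq:goal} holds by Proposition~\ref{prop:count}(i), and with all weights equal to $1$ it gives
\[
t(H,G)\ge T(H,1)-\eta\ge d^{e(H)}-\eta ,
\]
as required.
\qed

\section{Replacing edges}\label{sec:replace}

Sidorenko's property concerns a single function placed on all the edges of $F$. The following lemma converts it into a statement about a different function on each edge. The proof uses the method of types, as in Szegedy's reduction of \eqref{eq:sido} to highly symmetric host graphs~\cite{Sz2}.

\begin{lem}\label{lem:types}
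Let $F$ have Sidorenko's property, and orient its edges arbitrarily. Let $(Y,Y')$ be a symmetrically distributed pair with marginal $\pi$. Given $K_e:X\times X\to[0,\infty)$ for $e\in E(F)$ and $f_v:X\to(0,\infty)$ for $v\in V(F)$, put
\[
Q=\E\Big[\prod_{e=(u,v)}K_e(x_u,x_v)\prod_{v}f_v(x_v)\Big],
\]
where the $x_v$ are independent with distribution $\pi$. Then
\[
\log Q\ge\sum_{e}\big(\E\log K_e(Y,Y')-I(Y;Y')\big)+\sum_v\E_\pi\log f_v .
\]
\end{lem}

\begin{proof}
Let $\gamma$ be the distribution of $(Y,Y')$. We may assume that each $K_e$ is positive on the support of $\gamma$. For even $N\to\infty$, choose symmetric distributions $\gamma_N\to\gamma$, supported within the support of $\gamma$, whose values are multiples of $1/N$.

Define a graph $G_N$, possibly with loops, as follows. Its vertices are the sequences in $X^N$ whose empirical distribution is the marginal of $\gamma_N$. Two sequences are adjacent if their joint empirical distribution is $\gamma_N$. By Stirling's formula, $G_N$ has $\exp(N\HH(Y)+o(N))$ vertices and $\exp(N\HH(Y,Y')+o(N))$ ordered adjacent pairs.

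Inequality \eqref{eq:sido} for $F$ extends to hosts with loops: blow up each looped vertex to a large clique and each other vertex to an independent set of the same size, and pass to the limit. Thus the number of homomorphisms from $F$ to $G_N$ is at least
\[
\exp\big(Nv(F)\HH(Y)-Ne(F)I(Y;Y')+o(N)\big).
\]
Expand $Q^N$ as a sum of non-negative terms indexed by the maps $V(F)\to X^N$. Each homomorphism to $G_N$ contributes
\[
\exp\Big(-Nv(F)\HH(Y)+N\sum_e\E\log K_e(Y,Y')+N\sum_v\E_\pi\log f_v+o(N)\Big),
\]
where the first term in the exponent comes from the factors of $\pi$. Multiply the last two expressions, take $N$th roots and let $N\to\infty$.
\end{proof}

\noindent
{\bf Proof of Theorem~\ref{thm:replace}.}
We may assume that $F$ has no isolated vertices. Suppose either that (B) holds, or that (A) holds and every $\Gamma_e$ is bipartite. Give $H$ any weights $f$. Averaging first over the non-terminal vertices of the graphs $\Gamma_e$ shows that $T(H,f)$ is the quantity $Q$ of Lemma~\ref{lem:types} with $K_e=K_{\Gamma_e}$. The pair $(Z_0,Z_\ell)$ is symmetrically distributed, by reversibility, so that lemma gives
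\[
\log T(H,f)\ge c\,e(H)+\sum_{v\in V(H)}\E_\pi\log f_v+\sum_{e\in E(F)}\big(\sigma_\ell(\Gamma_e)-I_\ell\big).
\]
Each term of the last sum is non-negative by Proposition~\ref{prop:surplus}(i), so \eqref{eq:goal} holds for $H$.

The proof of Theorem~\ref{thm:knrs} used thinness only to obtain \eqref{eq:goal} under (B), so $H$ has the KNRS property. Likewise, \eqref{eq:final} was derived from \eqref{eq:goal} under (A), so $H$ has Sidorenko's property when every $\Gamma_e$ is bipartite.
\qed

\end{document}
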